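# SHARP THRESHOLDS FOR SYMMETRIC PROPERTIES THROUGH A POISSON EQUATION

Claude

*Autonomous unpublished manuscript*

Rossignol [*Ann. Probab.* **34** (2006) 1707–1725] obtained an asymptotically optimal form of the threshold theorem of Talagrand and of Friedgut and Kalai. A short proof of his theorem is given, with a better second-order term. One solves a Poisson equation, applies a logarithmic Sobolev inequality to the derivatives of the solution, and concludes by Cauchy–Schwarz. No martingale decomposition, semigroup or Fourier expansion is used. The logarithmic Sobolev inequality is proved in the text, so the argument quotes nothing.

**1. Introduction.** Many properties of large random structures, such as the connectivity of a random graph, change from unlikely to likely while a parameter crosses a short interval. Monotonicity and symmetry are enough to force this behavior. Throughout, $p\in\,]0,1[$, $q=1-p$, and $\mu_p$ is the law on $\{0,1\}^n$ of $n$ independent bits, each equal to $1$ with probability $p$.

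DEFINITION 1.1. A set $A\subset\{0,1\}^n$ is *monotone* if changing a coordinate from $0$ to $1$ never leads out of $A$. It is *symmetric* if it is invariant under a transitive group of permutations of the coordinates. It is *nontrivial* if neither $A$ nor its complement is empty.

For a nontrivial monotone set, $\mu_p(A)$ increases continuously and strictly from $0$ to $1$. Write $p(\alpha)$ for the point where it equals $\alpha$.

DEFINITION 1.2. For $0<\varepsilon<1/2$, the *threshold width* of such a set is $\tau(A,\varepsilon)=p(1-\varepsilon)-p(\varepsilon)$.

Building on the work of Kahn, Kalai and Linial [10], Talagrand [19] and Friedgut and Kalai [5] showed that symmetry implies $\tau(A,\varepsilon)\le C\log((1-\varepsilon)/\varepsilon)/\log n$. Rossignol [16] brought $C$ down to $1+o(1)$. To state his theorem, put

$$c=c(p)=\frac{\log q-\log p}{q-p},\qquad c(1/2)=2,$$

$$s(n)=\log n-\max\left\{\log\left(\frac{e^{2+4/e}}{2^{5+4/e}}\Big(\log\frac{n}{(\log n)^2}\Big)^{3+4/e}\right),\ 2\log\log n\right\}.$$

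THEOREM 1.3 ([16], Theorem 4.1). *If $n\ge2$ and $A\subset\{0,1\}^n$ is nontrivial, monotone and symmetric, then for all $p\in\,]0,1[$,*

$$\frac{d\mu_p(A)}{dp}\ge\frac{s(n)}{pq\,c(p)}\,\mu_p(A)(1-\mu_p(A)).$$

Rossignol splits the indicator of $A$ into martingale increments, shows that their energies add up, and applies the optimal logarithmic Sobolev inequality to each one. He then bounds their entropies from below through a truncation and an $L^1$ estimate. Falik and Samorodnitsky [4] found the same decomposition independently, with two uses of Jensen's inequality in place of the truncation. Theirs is the simplest earlier argument known to us that reaches the leading constant for all $p$.

A second route integrates a hypercontractive estimate along a semigroup [2, 12]. It is short at $p=1/2$ once hypercontractivity is granted [14]. For general $p$, that estimate is first derived from the logarithmic Sobolev inequality by Gross's theorem [6]. A third route, for the uniform measure, uses random restrictions [11].

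The proof below does not decompose the function, and needs neither a lower bound on entropies nor Gross's theorem. It consists of the three displays (4)–(6). The dependence on $n$ is then read off in one line, with no case analysis or optimization. The outcome, Theorems 4.1 and 4.2, is slightly stronger than the theorems with the same numbers in [16].

The underlying duality is not new. Talagrand's proof involves the inverse of the Laplacian in Fourier form, and his inequality has long been regarded as dual to the logarithmic Sobolev inequality in the sense of Orlicz norms; see [19], Bobkov and Houdré [1], O'Donnell and Wimmer [15] and Ledoux [12]. Bounding a variance through a Poisson equation is the $L^2$ method of Hörmander [9] and of Helffer and Sjöstrand [7]. However, the Orlicz-norm statements hold only up to numerical factors, and the factor is the whole point of Theorem 1.3. What is added here is a way to dualize without losing that factor. We put an exponential weight on the set where coordinate $j$ is pivotal. This weight does not depend on $x_j$, and the unused $j$th term of the energy pays for its normalization.

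Section 2 fixes the notation and recalls Russo's lemma. Section 3 proves the classical inequality that we need. The new argument is in Section 4, and Section 5 comments on its sharpness.

**2. Influences and Russo's lemma.** Expectations, inner products and norms are those of $L^2(\mu_p)$. Let $E_i$ denote averaging over the $i$th coordinate, and set

$$\Delta_i=\mathrm{Id}-E_i,\qquad L=\sum_{i=1}^n\Delta_i.$$

The $\Delta_i$ are commuting orthogonal projections. An *$i$-edge* is a pair of points differing only in coordinate $i$. On an $i$-edge where $g$ takes the values $a$ and $b$, one has $E_i[(\Delta_ig)^2]=pq(b-a)^2$.

DEFINITION 2.1. For $f:\{0,1\}^n\to\{0,1\}$, the *pivotal set* $P_j$ is the union of the $j$-edges on which $f$ is not constant. The *influence* of coordinate $j$ is $I_j=\mu_p(P_j)$.

Thus $\mathbf 1_{P_j}$ does not depend on $x_j$, and

$$\Delta_jf=0\ \text{ outside }P_j,\qquad\|\Delta_jf\|^2=pq\,I_j.\tag{1}$$

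LEMMA 2.2 (Margulis [13], Russo [17]). *If $A$ is monotone and $f=\mathbf 1_A$, then $d\mu_p(A)/dp=\sum_jI_j$.*

PROOF. Give each coordinate its own parameter $p_j$. The probability of $A$ is affine in $p_j$, and by monotonicity its slope is the probability of $P_j$. Apply the chain rule. $\square$

**3. The logarithmic Sobolev inequality in dual form.** The results of this section are known, and are proved for completeness. Lemma 3.1 is the two-point inequality of Higuchi and Yoshida [8] and of Diaconis and Saloff-Coste [3]; see also [18]. The computation given for it amounts to the convexity of the binary entropy as a function of $\sqrt{x(1-x)}$, familiar from [20]. Lemma 3.2 is the usual tensorization, by an argument attributed to Kwapień in [12].

With $t=\frac12\log(q/p)$, we have $q-p=\tanh t=2\sqrt{pq}\,\sinh t$. Hence

$$c(p)=\frac{2t}{\tanh t}\ge2,\qquad\varphi(p):=\sqrt{pq}\;c(p)=\frac{t}{\sinh t}\le1,\tag{2}$$

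and $\varphi$ is increasing on $]0,1/2]$.

LEMMA 3.1. *Let $r_0,r_1>0$ satisfy $qr_0+pr_1=1$. Then, for all real $a$ and $b$,*

$$qa^2\log r_0+pb^2\log r_1\le c\,pq\,(b-a)^2.$$

*Moreover, $pq\,e^{c}\ge1$.*

PROOF. By symmetry, assume $p\le1/2$. Taking absolute values and rescaling, assume also that $a,b\ge0$ and that $x=pb^2$ and $y=qa^2$ add up to $1$. The inequality $\log z\le z-1$ gives $a^2\log r_0\le a^2\log a^2+r_0-a^2$, and likewise for $b$ and $r_1$. So the left-hand side is at most $x\log(x/p)+y\log(y/q)$, and it suffices to show that

$$F(x)=c\,(\sqrt{qx}-\sqrt{py})^2-x\log\frac xp-y\log\frac yq,\qquad y=1-x,$$

is nonnegative on $[0,1]$. Since $(q-p)\,c=\log(q/p)$,

$$F'(x)=\log\frac yx-\varphi(p)\,\frac{y-x}{\sqrt{xy}}=\frac{y-x}{\sqrt{xy}}\,\big(\varphi(x)-\varphi(p)\big).$$

On $]0,1/2[$ this has the sign of $x-p$, so $F\ge F(p)=0$ on $[0,1/2]$. Also $F'(1-x)=-F'(x)$, so $F$ is symmetric about $1/2$, and $F\ge0$ everywhere. Finally, $c+\log(pq)=F(0)+F(1)\ge0$. $\square$

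LEMMA 3.2. *Let $w$ be a positive function on $\{0,1\}^n$ that does not depend on $x_j$. Then, for every real function $g$,*

$$\mathbb E[g^2\log w]\le c\sum_{i\ne j}\|\Delta_ig\|^2+\|g\|^2\log\mathbb Ew.$$

PROOF. Put $w_0=w$ and $w_i=E_iw_{i-1}$, so that $w_n=\mathbb Ew$. The ratio $w_{i-1}/w_i$ has mean $1$ on every $i$-edge. Applying Lemma 3.1 on each $i$-edge and averaging gives

$$\mathbb E[g^2\log(w_{i-1}/w_i)]\le c\,\|\Delta_ig\|^2.$$

For $i=j$ the left-hand side is zero, because $w_j=w_{j-1}$. Summing over $i\neq j$ therefore gives the claim. $\square$

**4. The main result.** Let $\sigma(n)$ be the positive solution of $\sigma e^{\sigma}=6n$.

THEOREM 4.1. *If $A\subset\{0,1\}^n$ is nontrivial, monotone and symmetric, then for all $p\in\,]0,1[$,*

$$\frac{d\mu_p(A)}{dp}\ge\frac{\sigma(n)}{pq\,c(p)}\,\mu_p(A)(1-\mu_p(A)).$$

This contains Theorem 1.3, because

$$\sigma(n)\ge\log\frac{n}{(\log n)^2}\ge s(n)\qquad\text{for all }n\ge2.\tag{3}$$

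The second inequality is immediate from the definition of $s(n)$. With $m=n/(\log n)^2$, the first follows from $m\log m\le6n$, that is, from $\log m\le6(\log n)^2$. For $n\ge3$ we have $\log m\le\log n\le(\log n)^2$, and for $n=2$ we have $\log m<2<6(\log2)^2$. For large $n$, $\sigma(n)=\log n-\log\log n+O(1)$, whereas $s(n)=\log n-(3+4/e)\log\log n+O(1)$.

As in [16], the theorem comes from a bound on the largest influence, valid without monotonicity or symmetry.

THEOREM 4.2. *For every $f:\{0,1\}^n\to\{0,1\}$ and all $p\in\,]0,1[$,*

$$\max_jI_j\ge\frac{\sigma(n)\operatorname{Var}(f)}{n\,pq\,c(p)}.$$

PROOFS OF THEOREMS 4.1 AND 4.2. We may assume that $f$ is not constant, so that $V=\operatorname{Var}(f)$ and $M=\max_jI_j$ are positive.

The operator $L$ is self-adjoint. Its kernel consists of the constants, since $\langle g,Lg\rangle=\sum_i\|\Delta_ig\|^2$. Hence the Poisson equation

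$$Lu=f-\mathbb Ef$$

has a solution $u$. As the $\Delta_i$ are commuting orthogonal projections,

$$\sum_{i,j}\|\Delta_i\Delta_ju\|^2=\sum_{i,j}\langle\Delta_iu,\Delta_ju\rangle=\|Lu\|^2=V.\tag{4}$$

Let $\lambda=\log(1+(e^c-1)/M)$. The weight $w=\exp(\lambda\mathbf 1_{P_j})$ does not depend on $x_j$, and $\mathbb Ew=1+(e^\lambda-1)I_j\le e^c$. Lemma 3.2, applied to $g=\Delta_ju=\Delta_j\Delta_ju$, gives

$$\lambda\,\|\mathbf 1_{P_j}\Delta_ju\|^2\le c\sum_{i\ne j}\|\Delta_i\Delta_ju\|^2+c\,\|\Delta_ju\|^2=c\sum_{i}\|\Delta_i\Delta_ju\|^2.\tag{5}$$

By (4), the right-hand sides add up over $j$ to $cV$. Therefore, by (1) and the Cauchy–Schwarz inequality,

$$V=\langle f,Lu\rangle=\sum_j\langle\Delta_jf,\ \mathbf 1_{P_j}\Delta_ju\rangle\le\sqrt{npqM}\,\sqrt{cV/\lambda}.\tag{6}$$

In other words, $K=c\,npqM/V$ is at least $\lambda$, and so $e^K\ge(e^c-1)/M$. Using $c\ge2$, $V\le1/4$ and $pq(e^c-1)\ge1-pq\ge3/4$, we obtain

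$$Ke^K\ge\frac{c\,n\,pq\,(e^c-1)}{V}\ge6n.$$

Thus $K\ge\sigma(n)$, which is Theorem 4.2.

If $f=\mathbf 1_A$ with $A$ monotone and symmetric, then all the influences equal $M$, and Lemma 2.2 gives $d\mu_p(A)/dp=nM$. Since $V=\mu_p(A)(1-\mu_p(A))$, Theorem 4.1 follows. $\square$

The bound on the threshold width is obtained by integration.

COROLLARY 4.3. *If $A$ is nontrivial, monotone and symmetric, and $0<\varepsilon<1/2$, then*

$$\tau(A,\varepsilon)\le2\sup_{p\in[p(\varepsilon),p(1-\varepsilon)]}\{pq\,c(p)\}\,\frac{\log((1-\varepsilon)/\varepsilon)}{\sigma(n)}\le\frac{\log((1-\varepsilon)/\varepsilon)}{\sigma(n)}.$$

PROOF. By Theorem 4.1, the function $\log(\mu_p(A)/(1-\mu_p(A)))$ has derivative at least $\sigma(n)/(pq\,c(p))$. Between $p(\varepsilon)$ and $p(1-\varepsilon)$ it increases by $2\log((1-\varepsilon)/\varepsilon)$. This gives the first inequality. The second holds because $pq\,c(p)=\sqrt{pq}\,\varphi(p)\le1/2$, by (2). $\square$

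In inequality (18) of [16] the factor $2$ appears in the denominator. This is evidently a misprint, since the integration carried out there also puts it in the numerator.

**5. Sharpness.** The example used in [16] shows that the leading term of $\sigma(n)$ cannot be increased uniformly in $p$. For $A=\{x:x\ne0\}$ we have $\mu_p(A)=1-q^n$, and so

$$\frac{pq\,c(p)}{\mu_p(A)(1-\mu_p(A))}\,\frac{d\mu_p(A)}{dp}=c(p)\,\frac{np}{1-q^n}.$$

At $p=1/(n\log n)$ this equals $\log n+\log\log n+O(1)$. The best possible sequence in Theorem 4.1 therefore exceeds $\sigma(n)$ by at most $2\log\log n+O(1)$. No claim is made about the best constant at the single value $p=1/2$.

The proof also yields an explicit form of Talagrand's inequality for Boolean functions. For each $j$ with $I_j>0$, inequality (5) holds with $\lambda_j=\log(1+(e^c-1)/I_j)$ in place of $\lambda$. Applying Cauchy–Schwarz with these weights in (6) gives

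$$\operatorname{Var}(f)\le pq\,c(p)\sum_{j:\,I_j>0}\frac{I_j}{\log\big(1+(e^{c(p)}-1)/I_j\big)}.$$

For $f(x)=x_1$, this is an equality at every $p$.
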